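\documentclass[aps,prd,amsmath,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amssymb}
\newtheorem{result}{Result}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Parameter control for eccentric, precessing binary black holes through energy and angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Numerical relativity simulations of eccentric, precessing black hole binaries reach their target parameters through repeated trial evolutions.
However, existing control loops adjust coordinate quantities, and their convergence is known only empirically.
In this paper, we construct a loop that adjusts the energy, angular momentum, and spins of the initial data and needs one radial period per trial.
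We prove error bounds for it in terms of $\eps=M/p$, where $p$ is the semilatus rectum.
For post-Newtonian dynamics with a negligible initial transient, the error of the $k$th trial is $\cO(\eps^{2k})$ in both spins and $\cO(\eps^{2k+1/2})$ in the eccentricity, improving to $\cO(\eps^{5k/2})$ without precession.
The bounds hold for all spin directions and are uniform from any fixed nonzero eccentricity up to nearly unbound orbits.
We also prove that a loop which learns the coordinate inputs from trial evolutions alone cannot guarantee an error below order $\eps^{k}$, even with an exact model of the dynamics.
When the transient is not negligible it enters our rate additively, and that rate is within a constant factor of the best possible worst-case rate.
The results are analytical, and the loop has not been tested in a numerical relativity code.
\end{abstract}

\maketitle

\section{Introduction}

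Waveform models for binary black holes (BHs) on generic orbits are built and validated with numerical relativity (NR) simulations~\cite{Scheel25,Gamboa26}.
Simulations that are both eccentric and precessing remain scarce~\cite{Prasad26}, so it matters that each new one lands at its intended point in parameter space.

The inputs of a simulation do not determine that point in any simple way.
In the spectral Einstein code (SpEC), the orbit is set by a coordinate separation, an angular frequency, and a radial velocity.
These numbers label the initial data, and their meaning depends on the gauge.
The evolution also begins with a transient, during which junk radiation is emitted and the gauge settles.
By the time it ends, the spins have precessed.

The standard remedy is to evolve briefly, measure the orbit, correct the inputs, and start again.
Such loops were developed for quasicircular binaries~\cite{Pfeiffer07,Buonanno11,Purrer12}, for which regression on past simulations now removes most iterations~\cite{Tommasini26}.
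Knapp \emph{et al.}~\cite{Knapp24} extended them to nonzero eccentricity and to the spin directions.
Using at most seven trials of three to five orbits each, they reached the eccentricity to $7\times10^{-4}$ and the spin directions at the degree level, for $e\leq0.65$.
Nee \emph{et al.}~\cite{Nee25} fit an effective-one-body (EOB) waveform instead of a post-Newtonian (PN) trajectory.
They typically need three or four trials of three radial periods and reach $10^{-4}$ for aligned spins, but they do not control the spin directions.
Neither work proves a convergence rate.
Both translate a fitted orbit back into coordinate labels, and so both inherit the difference between the gauge of the model and that of the initial data.

Energy and angular momentum avoid this translation.
They have long been used to characterize eccentric initial data~\cite{Sperhake08,Grigsby08}, and they can be followed through an evolution by subtracting the radiated fluxes~\cite{Damour12}.
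For scattering studies, initial-data solvers have been equipped to reach prescribed Arnowitt-Deser-Misner (ADM) values~\cite{Hopper23,Long25,Mendes25}.
That control acts at $t=0$ only, and Ref.~\cite{Mendes25} leaves bound orbits to the loops above.

In this paper we use these charges as the variables of the control loop and determine how fast the loop converges.
Section~\ref{sec:methods} describes the method.
Sections~\ref{sec:aligned} and~\ref{sec:precessing} give the error bounds for nonprecessing and precessing binaries, the main one being Result~\ref{res:main}.
Section~\ref{sec:limits} proves lower bounds for other loops, including those of Refs.~\cite{Knapp24,Nee25}.
When the transient is negligible, each of our trials gains at least two PN orders, whereas those loops can guarantee at most one.
We discuss the limitations in Sec.~\ref{sec:discussion} and collect the longer derivations in two appendices.

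\section{Initial conditions from energy and angular momentum}
\label{sec:methods}

We set $G=c=1$.
The BHs have initial masses $m_A$, $A\in\{1,2\}$, with $M=m_1+m_2$, $q=m_1/m_2$, and $\eta=m_1m_2/M^2$.
Their dimensionless spins $\vec\chi_A$ are always given by their components in the coorbiting BH frame $(\hat n,\hat\lambda,\hat L)$.
Here $\hat n$ lies along the separation and $\hat L$, the $z$-axis, is normal to the instantaneous orbital plane.
The orbital labels of the initial data are $(D_0,\Omega_0,v_{r,0})$.
We start at apastron, with $v_{r,0}=0$.

The targets are a semimajor axis $a_T$, an eccentricity $e_T$, an anomaly, and spins $\vec\chi_{A,T}$, all at a \emph{reference event}.
Number the turning points of the separation so that the first periastron is $N=1$.
The reference event occurs when the orbital phase has advanced by $\phi_T\in[0,2\pi]$ beyond turning point $N$, with $N$ large enough for the transient to be over.
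We write $\Phi=N\pi+\phi_T$ and take $\Phi-\pi$ as the true anomaly of the event.
The anomaly is therefore on target by construction.
A target mean anomaly is converted to $\Phi$ with Kepler's equation.
Our default is the first return to apastron, $N=2$ and $\phi_T=0$.

The reduced binding energy and total angular momentum are~\cite{Damour12}
\begin{align}
\cE(t)&=\frac{E_{\rm ADM}-E_{\rm rad}(t)-m_1(t)-m_2(t)}{\eta M}\,,\nonumber\\
\cJ(t)&=\frac{|\vec J_{\rm ADM}-\vec J_{\rm rad}(t)|}{\eta M^2}\,.
\label{eq:charges}
\end{align}
The radiated amounts include the junk radiation.
They are integrated up to the retarded time associated with $t$ by some fixed prescription.

To convert the charges to orbital elements, define the orbital angular momentum $j$ as the larger root of $\cJ=|j\hat L+\vec\Sigma|$, where $\vec\Sigma=q\vec\chi_1+\vec\chi_2/q$.
Then set~\cite{DD85}
\begin{align}
a&=-\frac{M}{2\cE}\left[1+\frac{7-\eta}{2}\,\cE\right],\nonumber\\
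e^2&=1+2\cE j^2+\cE\left[2(\eta-6)+5(\eta-3)\cE j^2\right],
\label{eq:elements}
\end{align}
and $p=a(1-e^2)$.
These are the 1PN elements targeted in Ref.~\cite{Knapp24}, and we adopt Eq.~\eqref{eq:elements} as their definition.

Our expansion parameter and scaled charges are
\begin{equation}
\eps=\frac{M}{p_T}\,,\qquad y=(y_1,y_2)=\left(\frac{2\cE}{\eps},\sqrt{\eps}\,\cJ\right).
\end{equation}
Substituting into Eq.~\eqref{eq:elements} gives
\begin{equation}
e^2=1+y_1y_2^2+\cO(\sqrt\eps)\,,\quad \frac{p}{p_T}=y_2^2+\cO(\sqrt\eps)\,.
\label{eq:dictionary}
\end{equation}
The spins appear only in the remainders, whose derivatives are also $\cO(\sqrt\eps)$.
The target charges are $y_{T,1}=-(1-e_T^2)[1+\cO(\eps)]$ and $y_{T,2}=1+\cO(\sqrt\eps)$.
Table~\ref{tab:notation} summarizes the notation.

\begin{table}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|p{6.4cm}|}
\hline
Symbol & Meaning\\
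\hline
$x$ & Charges and spins $(y,\vec\chi_1,\vec\chi_2)$ at $t=0$\\
$w_T$ & Their target values at the reference event\\
$\cS$ & Map from $x$ to the values at the reference event\\
$\cP$, $\cG$ & Model of $\cS$, and the inverse of the model\\
$\Delta^{(k)}$ & Error of the $k$th trial\\
$\delta_y$, $\delta_\chi$ & Size of $\cS-\cP$ in the charges and in the spins\\
$\tau_y$, $\tau_\chi$ & Contribution of the transient to $\delta_y$, $\delta_\chi$\\
\hline
\end{tabular}
\caption{\label{tab:notation}Quantities that enter the control loop.}
\end{table}

\subsection{The inverse problem}

Let $x=(y,\vec\chi_1,\vec\chi_2)\in\mathbb{R}^8$ collect the charges and spins at $t=0$.
An evolution maps $x$ to the same quantities at the reference event, $\cS(x)$.
We seek a solution of
\begin{equation}
\cS(x)=w_T\equiv(y_T,\vec\chi_{1,T},\vec\chi_{2,T})\,.
\end{equation}

We assume that the initial-data solver can realize a requested $x$ by varying $D_0$ and $\Omega_0$ along with its other free parameters.
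This requires elliptic solves but no evolution.
References~\cite{Long25,Mendes25} solve the analogous problem by varying $v_{r,0}$ and $\Omega_0$.
At Newtonian order and with $M=1$,
\begin{equation}
\det\frac{\partial(\cE,j)}{\partial(D_0,\Omega_0)}=1-D_0^3\Omega_0^2=e\,,
\label{eq:det}
\end{equation}
so the problem is nondegenerate away from circular orbits.
Once it is solved, $D_0$ and $\Omega_0$ play no further role.
In particular, assigning different values of $D_0$ and $\Omega_0$ to the same data sets leaves $\cS$ unchanged.

\subsection{Parameter control loop}
\label{sec:loop}

Let $\cP$ be a model of $\cS$ and let $\cG$ be its inverse.
The loop is an instance of defect correction~\cite{Stetter78}.
It keeps track of the point $w$ at which the model is aimed, starting from $w^{(1)}=w_T$.
\begin{enumerate}
\item Construct initial data with $x^{(k)}=\cG(w^{(k)})$.
\item Evolve until the radiation emitted at the reference event has been extracted.
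\item Evaluate Eq.~\eqref{eq:charges} and the spins to find the error $\Delta^{(k)}=\cS(x^{(k)})-w_T$.
\item If the error is acceptable, continue to merger. Otherwise set $w^{(k+1)}=w^{(k)}-\Delta^{(k)}$ and repeat.
\end{enumerate}
No trajectory is fitted.
With the default reference event, a trial lasts one radial period plus the light travel time to the extraction radius.

We use Euclidean norms for vectors.
For a function $f$, we write $\|f\|$ for the larger of $\sup|f|$ and its Lipschitz constant.
Subscripts $y$ and $\chi$ denote the two charge components and the six spin components.

\begin{result}
\label{res:loop}
Let $B$ be the set of $w$ with $|(w-w_T)_y|\leq\delta_y$ and $|(w-w_T)_\chi|\leq\delta_\chi$.
Suppose that $\cG$ has Lipschitz constant $\Lambda$ on $B$, and that $d=\cS-\cP$ satisfies $\|d_y\|\leq\delta_y$ and $\|d_\chi\|\leq\delta_\chi$ on $\cG(B)$.
Then, with $\kappa=\delta_y+\delta_\chi$,
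\begin{equation}
|\Delta_y^{(k)}|\leq\delta_y(\Lambda\kappa)^{k-1},\quad
|\Delta_\chi^{(k)}|\leq\delta_\chi(\Lambda\kappa)^{k-1}.
\label{eq:basic}
\end{equation}
\end{result}

To see this, note that $\Delta^{(k)}=w^{(k)}+d(x^{(k)})-w_T$.
Hence $w^{(k+1)}=w_T-d(x^{(k)})$, which stays in $B$.
It follows that $\Delta^{(1)}=d(x^{(1)})$ and
\begin{equation}
\Delta^{(k+1)}=d(x^{(k+1)})-d(x^{(k)})\,.
\label{eq:recursion}
\end{equation}
Since $|x^{(k+1)}-x^{(k)}|\leq\Lambda|\Delta^{(k)}|$, Eq.~\eqref{eq:basic} follows by induction.

This contraction argument is standard and involves no PN approximation.
Our task is to show that, in the variables $x$, the defect $d$ is small and $\Lambda$ is close to one.

\subsection{Post-Newtonian model}
\label{sec:pn}

By a \emph{PN system} we mean the harmonic-coordinate equations of motion and precession, complete through 2PN order including spin-orbit, spin-spin, and quadrupole terms~\cite{Kidder95,Racine08}.
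A PN system may also contain finitely many higher-order terms of the same polynomial form, such as radiation reaction~\cite{Blanchet14}.
Appendix~\ref{app:eom} lists the properties that we use.
Integrating such a system from apastron to the reference event defines a map $\cP$.

From here on we fix $q$, $N$, a lower bound $e_0>0$ on $e_T$, and an upper bound $\chi_{\max}<1$ on the target spin magnitudes.
Constants $C$, the symbols $\cO$, and the threshold below which $\eps$ counts as small may depend on these and on the PN system.
They do not depend on $e_T\in[e_0,1)$, on $\phi_T$, or on the spin directions.

Let $Z(\alpha)$ denote rotation by $\alpha$ about the $z$-axis.
Let $X$ be a closed ball of small fixed radius $\rho$ about
\begin{equation}
x_0=\left(e_T^2-1,\,1,\,Z(\Phi)\vec\chi_{1,T},\,Z(\Phi)\vec\chi_{2,T}\right).
\end{equation}

\begin{result}
\label{res:pn}
For small $\eps$, the map of a PN system extends smoothly to all of $X$, and
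\begin{align}
\cP_y&=y+\cO(\eps^{5/2})\,,\label{eq:Py}\\
\cP_{\chi_A}&=Z(\alpha_A)\vec\chi_A+\cO(\eps^{3/2})\,,\label{eq:Pchi}\\
\alpha_A&=-\Phi+\frac{M}{p}\left[c_A(\Phi-e\sin\Phi)-3N\pi\right].\label{eq:alpha}
\end{align}
Here $c_A=2\eta+\tfrac32(1-m_A/M)^2$, and $p$ and $e$ are computed from $y$ and the target spins.
The spin components of the maps of two PN systems differ by $\cO(\eps^2)$.
These estimates also hold for the first two derivatives in $x$.
The inverse $\cG$ exists within distance $\rho/2$ of $w_T$, takes values in $X$, and has $\Lambda\leq1+C\eps$.
\end{result}

The derivation is in Appendix~\ref{app:map}.
Uniformity as $e_T\to1$ is not automatic, since the period and the apastron distance diverge.
It holds because the reference event is set by the orbital phase, in terms of which the equations stay regular.

Dropping the remainders in Eqs.~\eqref{eq:Py} and~\eqref{eq:Pchi} gives a closed-form model.
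Its inverse keeps the charges fixed and rotates each spin by $-\alpha_A$.

\subsection{Coordinates and the initial transient}
\label{sec:gauge}

A simulation does not use harmonic coordinates.
This affects the turning points, the BH frame, and the measured spin directions~\cite{Owen19}, generically at order $\eps$.
For a reference event at apastron, the leading effect cancels.

Let $z$ be the scaled state of the binary in the BH frame, defined in Eq.~\eqref{eq:state}.
By an \emph{ideal simulation} we mean a PN system, of any order, whose state is reported as
\begin{equation}
z'=z+\eps\,\gamma(z)\,.
\label{eq:gauge}
\end{equation}
The function $\gamma$ is unknown.
We assume that it and its first three derivatives are bounded independently of $\eps$, and let the constants $C$ depend on this bound.
We also assume that it leaves aligned spins unchanged.
Turning points and spins are read from $z'$, both at the start and at the reference event.
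For reference events other than an apastron we set $\gamma=0$.

\begin{result}
\label{res:gauge}
The map $\cS_0$ of an ideal simulation and the map $\cP$ of any PN system satisfy, on $X$,
\begin{equation}
\|(\cS_0-\cP)_y\|\leq C\eps^{5/2},\quad
\|(\cS_0-\cP)_\chi\|\leq C\eps^{2}.
\end{equation}
\end{result}

The derivation is in Appendix~\ref{app:gauge}.

We measure the departure of an actual simulation from an ideal one by
\begin{equation}
\tau_y=\|(\cS-\cS_0)_y\|\,,\qquad \tau_\chi=\|(\cS-\cS_0)_\chi\|\,,
\label{eq:tau}
\end{equation}
and set $\tau=\tau_y+\tau_\chi$.
The norms are taken over the physical part of $X$, where $y_1<0$ and $|\vec\chi_A|<1$.
We call $\tau$ the transient, although by definition it contains everything that the ideal simulation omits.
This includes junk radiation, the change of gauge after $t=0$, and coordinate effects at reference events away from apastron.

We do not bound $\tau$ from the Einstein equations, and it remains explicit in our results.
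Equation~\eqref{eq:charges} does restrict its origin.
Since $\cS_y-y$ consists entirely of radiated and absorbed fluxes, $\tau_y$ exceeds the norm of these losses by at most $C\eps^{5/2}$.

\section{Eccentric, nonprecessing orbits}
\label{sec:aligned}

Aligned spins stay aligned, so only four components of $x$ are needed.
We can then do without a model and take $\cP$ to be the identity.
The defect $d$ is the change in the charges and horizon spins caused by emission and absorption.
Result~\ref{res:loop} holds with $\Lambda=1$ and gives $|\Delta^{(k)}|\leq\kappa^k$, where $\kappa$ is the norm of these losses.
This statement holds in full general relativity and requires no knowledge of the conservative dynamics.

An ideal simulation conserves aligned spins.
Equation~\eqref{eq:Py} and Result~\ref{res:gauge} therefore give $\kappa\leq\tau+C\eps^{5/2}$.
For small $\tau$, and provided $1-e_T^2$ exceeds a constant times this bound so that all trials are bound orbits, Eq.~\eqref{eq:dictionary} yields
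\begin{equation}
|e^{(k)}-e_T|+\left|\frac{p^{(k)}}{p_T}-1\right|\leq C\left(\tau+C\eps^{5/2}\right)^k.
\label{eq:aligned}
\end{equation}

The leading coefficient of the rate can be found explicitly.
For vanishing spins, the quadrupole losses over one radial period are~\cite{Peters64}
\begin{align}
R_\cE&=\frac{64\pi\eta}{5j^7}\left(1+\frac{73}{24}e^2+\frac{37}{96}e^4\right),\nonumber\\
R_j&=\frac{64\pi\eta}{5j^4}\left(1+\frac78e^2\right),
\end{align}
with $e^2=1+2\cE j^2$.
By Eq.~\eqref{eq:recursion}, each trial multiplies a small error by $\partial(R_\cE,R_j)/\partial(\cE,j)$.
Up to a diagonal similarity transformation, this matrix is $64\pi\eta/(5j^5)$ times
\begin{equation}
\begin{pmatrix}
\frac{73}{12}+\frac{37}{24}e^2 & -\frac{157}{12}-\frac{67}{4}e^2-\frac{37}{32}e^4\\[3pt]
\frac74 & -\frac{23}{4}-\frac74e^2
\end{pmatrix}.
\label{eq:matrix}
\end{equation}
The trace of Eq.~\eqref{eq:matrix} is $(8-5e^2)/24$, and minus its determinant is $\frac{145}{12}-\frac{941}{96}e^2+\frac{259}{384}e^4$.
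Both are positive and decreasing on $0\leq e\leq1$.
Its spectral radius is therefore largest at $e=0$, where it equals $(1+\sqrt{436})/6$.
At leading order, the asymptotic contraction factor is thus at most
\begin{equation}
147\,\eta\,(M/p)^{5/2}\,,
\end{equation}
and it decreases with eccentricity at fixed $p$.

For two equal-mass cases of Ref.~\cite{Knapp24}, Eq.~\eqref{eq:matrix} gives a factor of $0.046$ ($a=15M$, $e=0.2$) and $0.015$ (apastron $60M$, $e=0.65$).
These values omit junk radiation and higher PN orders, and only indicate the scale.

\section{Eccentric, precessing orbits}
\label{sec:precessing}

\subsection{Convergence of the orbit and spins}

We now allow both spins to point in any direction, and update them together with the charges.

\begin{result}
\label{res:main}
Let the model be the map of any PN system, and set
\begin{equation}
\delta_y=\tau_y+C\eps^{5/2},\quad \delta_\chi=\tau_\chi+C\eps^2,\quad\kappa=\delta_y+\delta_\chi\,.
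\end{equation}
Suppose that $\eps$ and $\tau$ are below a fixed threshold, that $e_T\geq e_0$, and that $1-e_T^2\geq C\delta_y$.
Then every trial starts from a bound orbit with subextremal spins, and
\begin{align}
|\vec\chi_A^{\,(k)}-\vec\chi_{A,T}|&\leq\delta_\chi(\Lambda\kappa)^{k-1},\label{eq:mainspin}\\
|e^{(k)}-e_T|+\left|\frac{p^{(k)}}{p_T}-1\right|&\leq C(\delta_y+\sqrt\eps\,\delta_\chi)(\Lambda\kappa)^{k-1},\label{eq:mainorbit}
\end{align}
with $\Lambda\leq1+C\eps$.
For the closed-form model the same holds with $\eps^{3/2}$ in place of $\eps^2$.
\end{result}

To prove this, take the threshold small enough that $\kappa\leq\rho/2$.
By Result~\ref{res:pn}, $\cG$ is then defined on $B$.
For $x\in\cG(B)$, Eqs.~\eqref{eq:Py} and~\eqref{eq:Pchi} give
\begin{align}
y_1&\leq-\tfrac12(1-e_T^2)+\delta_y+C\eps^{5/2}<0\,,\nonumber\\
|\vec\chi_A|&\leq\chi_{\max}+\delta_\chi+C\eps^{3/2}<1\,.
\end{align}
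Hence $\cG(B)$ lies in the physical part of $X$.
There, Result~\ref{res:gauge} and Eq.~\eqref{eq:tau} bound $\cS-\cP$ by $\delta_y$ and $\delta_\chi$.
Result~\ref{res:loop} now gives Eq.~\eqref{eq:mainspin}.
By Eq.~\eqref{eq:dictionary}, the derivatives of $e^2$ and $p/p_T$ are $\cO(1)$ with respect to $y$ and $\cO(\sqrt\eps)$ with respect to the spins.
Together with $|e-e_T|\leq|e^2-e_T^2|/e_0$, this gives Eq.~\eqref{eq:mainorbit}.
The closed-form model adds the remainders of Eqs.~\eqref{eq:Py} and~\eqref{eq:Pchi} to the defect, and the argument is otherwise the same.

If $\tau_y=\cO(\eps^{5/2})$ and $\tau_\chi=\cO(\eps^2)$, and in particular for every ideal simulation, the bounds become
\begin{align}
|\vec\chi_A^{\,(k)}-\vec\chi_{A,T}|&\leq(C\eps^2)^k\,,\nonumber\\
|e^{(k)}-e_T|&\leq\sqrt\eps\,(C\eps^2)^k\,.
\label{eq:clean}
\end{align}
They then hold up to $1-e_T^2\sim\eps^{5/2}$.
Some such limit is unavoidable, since a more weakly bound binary was unbound before its last periastron passage.
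The error in the semimajor axis follows from $a=p/(1-e^2)$.

\subsection{Effect of spin tilt}

The precessing tests of Ref.~\cite{Knapp24} have one spin, lying in the orbital plane.
This turns out to be a favorable case for the spin update used there.
That update finds the rotation $R$ that carries the initial spin direction to the evolved one about their common normal, and applies $R^{-1}$ to the target.

To isolate its behavior, suppose the orbit has converged and the evolution rotates the spin by a fixed angle $\beta$ about $\hat L$.
At leading order, $\beta=2\pi c_A\eps$ per orbit.
Appendix~\ref{app:twist} shows that each iteration then multiplies a small spin error by
\begin{equation}
2\left|\sin\frac\psi2\right|\,,\qquad\tan\frac\psi2=\cos\theta\,\tan\frac\beta2\,,
\label{eq:twist}
\end{equation}
where $\theta$ is the angle between the spin and $\hat L$.
This factor vanishes at $\theta=90^\circ$ but is of order $\eps$ otherwise.
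For $q=1$, $p=15M$, and $\theta=45^\circ$ it is $0.26$.
Our update inverts the full rotation, so this term is absent even with the closed-form model.

\section{Limits on other control loops}
\label{sec:limits}

One might hope to match Eq.~\eqref{eq:clean} by giving an existing loop a better model or a better root finder.
We now show that this cannot be guaranteed.

Call a deterministic loop \emph{label-based} if it chooses the labels of each trial from the outcomes of earlier trials and constructs no data sets with other labels.
It may use an exact model of the dynamics and everything about the earlier trials.
It has no advance knowledge of the gauge of the initial data.
The loops of Refs.~\cite{Knapp24,Nee25} are label-based, and they remain so if secant or Broyden updates are added.

Let $\xi$ collect $\ln D_0$, $\ln\Omega_0$, and whichever of $v_{r,0}/(D_0\Omega_0)$ and the spins the loop varies.
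We measure $\xi$ from the solution of the control problem in one fixed gauge, assumed locally unique.
In another gauge, the label $\xi$ refers to the data set formerly labeled
\begin{equation}
g(\xi)=\xi+b(\xi)\,.
\end{equation}
The $k$th trial misses the required data set by $|g(\xi^{(k)})|$.
At fixed $0<e_T<1$ this is comparable to its error in the orbital elements and spins.

A 1PN difference in gauge corresponds to $b=\cO(\eps)$.
Any small, smooth $b$ in the $(\ln D_0,\ln\Omega_0)$ directions can be realized by a rescaling and a time-dependent rotation of the coordinates near the binary, undone during the transient.
We let this transformation depend only on $\xi$ and $b(\xi)$.
A trial then reveals nothing about $b$ beyond its value at $\xi^{(k)}$.

\begin{result}
\label{res:lower}
Let $\eps$ and $\kappa$ be small and let $K$ be any number of trials.

(a) For every label-based loop there is a smooth $b$ along the $\ln D_0$ axis, with $\|b\|\leq2\eps$, such that $|g(\xi^{(k)})|\geq(\eps/3)^k$ for all $k\leq K$.

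(b) If the loop varies only $D_0$ and $\Omega_0$, there is an affine $b$, with $|b(\xi^{(1)})|=\eps$ and slope at most $\sqrt2\,\eps$, such that $|g(\xi^{(k)})|\geq\eps^k/\sqrt2$ for $k\leq3$.

(c) Consider any deterministic loop that can set $x$ exactly and knows $\cP$, but learns $d=\cS-\cP$ only through trials.
There is a $d$ with $\|d_y\|\leq\delta_y$ and $\|d_\chi\|\leq\delta_\chi$ for which $|\Delta^{(k)}|\geq(\kappa/12)^k$ for all $k\leq K$.
\end{result}

The proof is in Appendix~\ref{app:lower}.

Parts (a) and (b) hold even without junk radiation, while our loop is unaffected by $b$.
Thus, for small $\eps$ and a negligible transient, our second trial has eccentricity error $\cO(\eps^{9/2})$, or $\cO(\eps^5)$ without precession.
A label-based loop can still be off by order $\eps^4$ at its fourth trial.
The function in part (a) has large higher derivatives.
Part (b) shows that for the first three trials the obstruction does not rely on this.

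Part (c) covers the case in which the transient dominates.
Compared with Eq.~\eqref{eq:basic}, it shows that our worst-case contraction factor is optimal to within a factor of $12\Lambda$, given only the bounds $\delta_y$ and $\delta_\chi$.

A rate of order $\eps$ also arises in ordinary gauges.
Reference~\cite{Nee25} updates $D_0\to D_0\,r_T/r_{\rm fit}$, where $r_T$ and $r_{\rm fit}$ are the target and fitted EOB separations.
Take a test mass in the Schwarzschild spacetime, a perfect fit, and the harmonic label $D_0=r_{\rm fit}-M$.
The derivative of the update at its fixed point is then $M/r_T$, although the model is exact.

\section{Discussion}
\label{sec:discussion}

We have constructed a control loop for the eccentricity, semimajor axis, anomaly, and both spin vectors of a BH binary, and proved that it converges.
Compared with Refs.~\cite{Knapp24,Nee25}, it shortens each trial from three or more orbits to one radial period plus the extraction delay.
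When the transient is negligible, it gains two PN orders per trial, or two and a half without precession, where those loops can guarantee at most one.
The bounds cover all spin directions and remain uniform up to nearly unbound orbits.

These results do not establish an iteration count for SpEC, and we have performed no simulations.
Result~\ref{res:main} is asymptotic in $\eps$, with constants that we have not computed, and it requires a periastron well outside the plunge region.
The practical gain also depends on $\tau$, which must be measured for each family of initial data.
If $\tau$ is of order $\eps$, the advantage in the rate is lost, although the shorter trials remain.
The circular limit is excluded by Eq.~\eqref{eq:det}, and there the methods of Refs.~\cite{Buonanno11,Tommasini26} apply.
Regression on a catalog can learn the gauge in advance, so it is not subject to Result~\ref{res:lower}(a).

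The loop needs accurate charges.
If $\Delta^{(k)}$ is measured with error at most $s$, the argument of Sec.~\ref{sec:loop}, with $B$ enlarged by $s$, gives $|\Delta^{(k+1)}|\leq\Lambda\kappa(|\Delta^{(k)}|+s)+s$.
The error then settles below $2s/(1-\Lambda\kappa)$.
An eccentricity tolerance $\delta e$ corresponds to a binding energy of about $\eta M\eps\,e\,\delta e$.
This is $5\times10^{-6}M$ for $q=1$, $p=21M$, $e=0.65$, and $\delta e=7\times10^{-4}$, tighter than the solver tolerance of $10^{-4}$ chosen in Ref.~\cite{Mendes25}.

Flux integration can be avoided by taking the charges of the best-fit EOB binary of Ref.~\cite{Nee25} as the output of a trial.
Result~\ref{res:loop} still applies, with the bias of the fit included in $d_y$, and the coordinate labels still drop out.
This would be a simple first test of the method in an existing pipeline.

\appendix

\section{POST-NEWTONIAN DERIVATIONS}

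In this Appendix we set $M=1$ and $\nu=\sqrt\eps$.

\subsection{Regular equations of motion}
\label{app:eom}

Let $r$ be the separation, $\Omega=d\phi/dt$ the orbital frequency, and $h=r^2\Omega$.
The relative acceleration and the inertial-frame precession equations have the form~\cite{Kidder95,Racine08,Blanchet14}
\begin{align}
\ddot{\vec r}&=r^{-2}\left[(F_n-1)\hat n+F_\lambda\hat\lambda+F_L\hat L\right],\nonumber\\
\dot{\vec\chi}_A&=r^{-2}\,\vec\omega_A\times\vec\chi_A\,.
\end{align}
Assign weight two to $1/r$ and weight one to $\dot r$ and $r\Omega$.
A PN system has the following properties.
\begin{enumerate}
\item The $F$'s and the components of $\vec\omega_A$ are polynomials in $1/r$, $\dot r$, $r\Omega$, and the spin components. All PN systems share the $F$'s through weight four and $\vec\omega_A$ through weight two.
\item Every monomial of $F_\lambda$ and $F_L$ contains $r\Omega$ or $1/r$. Indeed, the nonspinning terms lie along $\hat n$ or the velocity, and the spin terms fall off at least as $r^{-3}$.
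\item Up to terms of weight three, $F_L=0$ and
\begin{align}
F_n&=\frac{4+2\eta}{r}-(1+3\eta)r^2\Omega^2+\left(3-\tfrac72\eta\right)\dot r^2,\nonumber\\
F_\lambda&=(4-2\eta)\,\dot r\,r\Omega\,.\label{eq:1pn}
\end{align}
Up to terms of weight two, $\vec\omega_A=c_A\,r\Omega\,\hat L$.
\item The reduced energy is $\frac12(\dot r^2+r^2\Omega^2)-1/r$ plus polynomials of weight at least four. The reduced angular momentum is $h\hat L+\vec\Sigma$ plus polynomials of weight at least two, some multiplied by $h$. Both are shared by all PN systems through relative 2PN order, and are conserved through that order.
\end{enumerate}

We use the classical Binet variables, which are closely related to the osculating elements of Ref.~\cite{Lincoln90}.
The state is
\begin{equation}
z=(H,U,W,\vec\chi_1,\vec\chi_2)\,,
\label{eq:state}
\end{equation}
with $H=\nu h$, $U=h^2/r$, and $W=h\dot r$.
Then
\begin{equation}
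\frac1r=\frac{\nu^2U}{H^2}\,,\qquad\dot r=\frac{\nu W}{H}\,,\qquad r\Omega=\frac{\nu U}{H}\,,
\label{eq:scaling}
\end{equation}
so a monomial of weight $m$ carries a factor $\nu^m$.

The components of the acceleration give $\dot h=F_\lambda/r$ and $\ddot r=h^2/r^3+(F_n-1)/r^2$.
The BH frame rotates with angular velocity $\Omega\hat L+F_L\hat n/(rh)$.
Using $dt=r^2d\phi/h$ and a prime for $d/d\phi$, we obtain
\begin{align}
H'&=HF_\lambda/U\,,\nonumber\\
U'&=-W+2F_\lambda\,,\nonumber\\
W'&=U-1+F_n+WF_\lambda/U\,,\nonumber\\
\vec\chi_A{}'&=\left(\frac{\nu\,\vec\omega_A}{H}-\hat L-\frac{F_L}{U}\hat n\right)\times\vec\chi_A\,,
\label{eq:binet}
\end{align}
where the last line governs the BH-frame components.

By property 2 and Eq.~\eqref{eq:scaling}, $F_\lambda$ and $F_L$ are divisible by $U$.
The right-hand sides of Eq.~\eqref{eq:binet} are therefore polynomials in $z$, $1/H$, and $\nu$.
In particular they are regular at $U=0$, which is infinite separation, and they continue smoothly to $U<0$.

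By property 4, the scaled charges $Y(z;\nu)$ are smooth for $H>0$ and small $\nu$, and
\begin{align}
Y_1&=\frac{U^2+W^2-2U}{H^2}+\cO(\nu^2)\,,\nonumber\\
Y_2&=H+\cO(\nu)\,,\qquad \frac{dY}{d\phi}=\cO(\nu^5)\,.
\label{eq:Y}
\end{align}
The last estimate extends to $U\leq0$, because the conservation of $Y_1$ and $Y_2^2$ at each order in $\nu$ is a polynomial identity.

\subsection{Deriving Result~\ref{res:pn}}
\label{app:map}

Choose $\rho$ so that $y_2\geq1/2$ and $1+y_1y_2^2\geq e_0^2/2$ on the ball of radius $2\rho$ about $x_0$, for all $e_T\in[e_0,1]$.
We work on this larger ball.
With $e_T=1$ included, all the parameters range over a compact set.

At $\nu=0$, the apastron conditions $W=0$ and $Y=y$ are solved by $H=y_2$ and $U=1-\bar e$, where $\bar e=(1+y_1y_2^2)^{1/2}$.
The determinant of $\partial Y/\partial(U,H)$ there is $-2\bar e/H^2\neq0$.
The solution of Eq.~\eqref{eq:binet} has constant $H$ and
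\begin{equation}
U=1-\bar e\cos\phi\,,\qquad W=-\bar e\sin\phi\,,
\end{equation}
while each spin is rotated by $Z(-\phi)$.
Turning point $N$ lies at $\phi=N\pi$, and it is a simple zero of $W$ because $\bar e\geq e_0/\sqrt2$.

We apply the implicit function theorem to the initial state and to the turning point, and use the smooth dependence of solutions on parameters.
It follows that $\cP$ is jointly smooth in $x$, $\phi_T$, and $\nu$ near $\nu=0$.
By compactness, the remainders of its Taylor expansion in $\nu$ are uniform, as are their derivatives in $x$.

Integrating $dY/d\phi$ over the bounded phase interval gives Eq.~\eqref{eq:Py}.
For two PN systems, Eq.~\eqref{eq:binet} and the initial states agree through order $\nu^3$.
Their maps therefore differ by $\cO(\nu^4)=\cO(\eps^2)$.

To find the spin rotation, we first locate the turning point to order $\nu^2$.
Let $V=U-1$, and let $f$ be the polar angle in the $(V,W)$ plane.
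Turning points occur where $f$ is a multiple of $\pi$, and
\begin{equation}
f'=1+\frac{V(F_n+WF_\lambda/U)-2WF_\lambda}{V^2+W^2}\,.
\end{equation}
Insert Eqs.~\eqref{eq:1pn} and~\eqref{eq:scaling}, and average over the unperturbed motion between consecutive turning points.
The averages of $V$, $V^3$, and $VW^2$ vanish, and those of $V^2$ and $W^2$ are $\bar e^2/2$.
Hence
\begin{equation}
\langle f'\rangle=1+\frac{\nu^2}{H^2}\left[(1-2\eta)-(4-2\eta)\right]=1-\frac{3\nu^2}{H^2}\,,
\end{equation}
which is the usual periastron advance.
The reference event thus occurs at $\phi=\Phi+3N\pi\nu^2/H^2+\cO(\nu^3)$.

By property 3, the spin equation reads
\begin{equation}
\vec\chi_A{}'=\left(-1+\frac{\nu^2c_AU}{H^2}\right)\hat L\times\vec\chi_A+\cO(\nu^3)\,.
\end{equation}
Its leading part generates rotations about a fixed axis, so the angles add.
We have $\int_0^\Phi U\,d\phi=\Phi-\bar e\sin\Phi+\cO(\nu)$.
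Equation~\eqref{eq:dictionary} gives $\nu^2/H^2=1/p+\cO(\nu^3)$ and $\bar e=e+\cO(\nu)$.
Equations~\eqref{eq:Pchi} and~\eqref{eq:alpha} follow.

Finally, let $\cP_0$ be the map at $\nu=0$.
It is a linear isometry, with $\cP_0(x_0)=w_T+\cO(\nu)$ and $\|\cP-\cP_0\|\leq C\eps$.
For $|w-w_T|\leq\rho/2$ and small $\eps$, the map
\begin{equation}
x\mapsto\cP_0^{-1}\left[w-(\cP-\cP_0)(x)\right]
\end{equation}
is a contraction of $X$ into itself.
Its fixed point is $\cG(w)$, whose Lipschitz constant in $w$ is at most $(1-C\eps)^{-1}$.
The same argument applies to the closed-form model.

\subsection{Deriving Result~\ref{res:gauge}}
\label{app:gauge}

By Result~\ref{res:pn}, it suffices to take $\cP$ to be the map of the PN system underlying the ideal simulation.
If $\gamma=0$ there is nothing more to prove, so let $N$ be even and $\phi_T=0$.

The reported apastron is the surface $W+\eps\gamma_W=0$, with the charges and the reported spins as coordinates.
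The harmonic apastron is the surface $W=0$, with the charges and the harmonic spins as coordinates.
The flow crosses both transversally, at phases that differ by $\cO(\eps)$.
Following it from the first surface to the second defines a map $\Gamma(x)=x+u(x)$, where $u$ and its first two derivatives are $\cO(\eps)$.

The same $\Gamma$ relates the two surfaces at the start and at the reference event, so $\Gamma\circ\cS_0=\cP\circ\Gamma$.
Because $\Phi$ is a multiple of $2\pi$, we also have $\cP(x)=x+v(x)$, where $v$ and its first two derivatives are $\cO(\eps)$.
Thus $\cS_0=\Gamma^{-1}\circ\cP\circ\Gamma$ differs from the identity by $\cO(\eps)$ in the same sense, and
\begin{align}
\cS_0(x)-\cP(x)={}&\left[v(x+u(x))-v(x)\right]\nonumber\\
&-\left[u(\cS_0(x))-u(x)\right].
\end{align}
The first bracket is $\cO(\eps^2)$ by the mean value theorem.
So is its derivative, $[Dv(x+u)-Dv(x)]+Dv(x+u)\,Du$.
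The second bracket is treated in the same way, which proves the bound on the spins.

For the charges, $(\cS_0)_y-y$ is the integral of $dY/d\phi=\cO(\nu^5)$ between end points that depend smoothly on $x$.
It is therefore $\cO(\eps^{5/2})$ together with its derivative, as is $\cP_y-y$.

\subsection{Deriving Eq.~\eqref{eq:twist}}
\label{app:twist}

Work in the inertial frame, where the evolution acts on the spin as $Q=Z(\beta)$.
Let $\hat s$ be the current initial spin direction and $\hat s_*$ the correct one, so that the target is $Q\hat s_*$.
The updated direction is $\hat s_{\rm new}=R^{-1}Q\hat s_*$, where $R\hat s=Q\hat s$.
The rotation $T=R^{-1}Q$ fixes $\hat s$, so it is a rotation about $\hat s$ by some angle $\psi$.
Therefore
\begin{equation}
|\hat s_{\rm new}-\hat s_*|=2\left|\sin\frac\psi2\right|\,|\hat s\times\hat s_*|\,.
\end{equation}

To find $\psi$, write $Q=RT$ in unit quaternions.
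The axis of $R$ is orthogonal to $\hat s$.
If $R$ has scalar part $c$, then $RT$ has scalar part $c\cos(\psi/2)$ and component $c\sin(\psi/2)$ along $\hat s$.
For $Q$ these are $\cos(\beta/2)$ and $\cos\theta\sin(\beta/2)$.
Taking ratios gives Eq.~\eqref{eq:twist}.

\section{LOWER BOUNDS}
\label{app:lower}

We use an adversary argument of the kind familiar from the complexity theory of optimization and root finding~\cite{NY83,Sikorski01}.
The unknown function is built one trial at a time, without changing any value already revealed.
A deterministic loop therefore makes the same choices when run on the final function.

\subsection{Deriving Result~\ref{res:lower}(a) and (c)}

Fix a unit vector $m$ and $0<\delta\leq1/2$, and set $\rho_k=\delta(\delta/3)^{k-1}$.
Let $\sigma$ be a smooth function with values in $[0,1]$ and slope at most $3$, equal to one on $[0,1/2]$ and zero on $[1,\infty)$.
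Set $\zeta_0=0$.

When the loop proposes $\xi^{(k)}$, choose $m_k=\pm m$ so that $m_k\cdot(\xi^{(k)}-\zeta_{k-1})\geq0$.
Put $\zeta_k=\zeta_{k-1}-\rho_km_k$, so that
\begin{equation}
|\xi^{(k)}-\zeta_k|\geq\rho_k\,.
\label{eq:far}
\end{equation}
Define $b_1=\rho_1m_1$ and, for $k\geq2$,
\begin{equation}
b_k(\xi)=b_{k-1}(\xi)+\rho_k\,m_k\,\sigma\!\left(\frac{|\xi-\zeta_{k-1}|}{\rho_{k-1}}\right).
\label{eq:bump}
\end{equation}
The trial is answered with $g_k(\xi)=\xi+b_k(\xi)$.

Let $B_k$ be the open ball of radius $\rho_k$ about $\zeta_k$.
We claim that $g_k(\xi)=\xi-\zeta_k$ on $B_k$, and that $B_k$ contains none of the first $k$ trials.
This is clear for $k=1$.
For $k\geq2$ we have $2\rho_k\leq\rho_{k-1}/2$, so $B_k$ lies in the part of $B_{k-1}$ where $\sigma=1$.
The claim follows by induction and Eq.~\eqref{eq:far}.

The term added in Eq.~\eqref{eq:bump} vanishes outside $B_{k-1}$, so it changes no earlier answer.
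Its gradient is at most $3\rho_k/\rho_{k-1}=\delta$ and vanishes outside $B_{k-1}\setminus B_k$.
These sets are disjoint, so $b=b_K$ has Lipschitz constant at most $\delta$.
Also $|b|\leq\sum_k\rho_k\leq2\delta$.
Since $g_k(\zeta_k)=0$, we conclude that
\begin{equation}
|g(\xi^{(k)})|=|g_k(\xi^{(k)})|\geq(1-\delta)\rho_k\geq(\delta/3)^k\,.
\end{equation}

Part (a) is the case $\delta=\eps$, with $m$ along the $\ln D_0$ axis.

For part (c), set $\xi=\cP(x)-w_T$ and $d(x)=b(\xi)$, so that $\Delta^{(k)}=g(\xi^{(k)})$.
Take $\delta=\max(\delta_y,\delta_\chi)/2\geq\kappa/4$, with $m$ in the block that has the larger bound.
The Lipschitz constant of $\cP$ is at most $2$ for small $\eps$.
Hence $\|d\|\leq2\delta$ in that block and $d$ vanishes in the other, as required.

\subsection{Deriving Result~\ref{res:lower}(b)}

Let $b_1$ be a constant vector of length $\eps$ pointing along $\xi^{(1)}$, or in any direction if $\xi^{(1)}=0$.
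Then $\omega=g_1(\xi^{(1)})$ has $|\omega|\geq\eps$.

Choose a line through $\xi^{(1)}$ and $\xi^{(2)}$, with unit tangent $t$ and unit normal $n$, and set
\begin{equation}
b_2=b_1\pm\eps\,[t\cdot(\xi-\xi^{(1)})]\,n\,.
\end{equation}
The image of this line under $g_2$ passes through $\omega$ in the direction $t\pm\eps n$.
For one choice of sign, its distance from the origin is
\begin{equation}
\frac{\eps|\omega\cdot t|+|\omega\cdot n|}{\sqrt{1+\eps^2}}\geq\frac{\eps^2}{\sqrt2}\,.
\end{equation}
This bounds the error of the second trial.

Write $\xi^{(3)}=\bar\xi+sn$ with $\bar\xi$ on the line, so that $g_2(\xi^{(3)})=g_2(\bar\xi)+sn$.
Set
\begin{equation}
b_3=b_2+\eps\,[n\cdot(\xi-\xi^{(1)})]\,m\,,
\end{equation}
where the unit vector $m$ is chosen so that $sm$ points along $g_2(\xi^{(3)})$, and is arbitrary if either vanishes.
This leaves the first two answers unchanged, and
\begin{equation}
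|g_3(\xi^{(3)})|=|g_2(\xi^{(3)})|+\eps|s|\geq\eps\,|g_2(\bar\xi)|\geq\frac{\eps^3}{\sqrt2}\,.
\end{equation}
The function $b=b_3$ is affine, and its linear part has Frobenius norm $\sqrt2\,\eps$.

\end{document}
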